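\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\kk{{\Bbbk}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\A{{\mathcal A}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\off}{off}

\begin{document}

\title[A Torelli theorem for the Alexander polynomial]
{Spanning trees, Milnor numbers, and a Torelli theorem for the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

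\begin{abstract}
The Alexander polynomial of a link is computed from its Alexander module, and its first coefficients are polynomials in Milnor numbers. We show that this computation can usually be reversed. Let $L$ be a link with $m\ge5$ components whose linking numbers avoid a set of density zero. Then the multivariable Alexander polynomial of $L$ determines, up to reversal and reflection of $L$, the Alexander module localized at $t=1$ (away from finitely many primes) and the triple linking numbers modulo their rational indeterminacy. It also determines the maximal metabelian pro-$p$ quotient of the link group for almost all $p$. No condition is imposed on the higher Milnor numbers. The proof rests on the singularities of a hypersurface defined by spanning trees. Their study also extends the Pfaffian square formula for algebraically split links to arbitrary links.
\end{abstract}

\maketitle
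\tableofcontents

\section{Introduction}

The Alexander polynomial
$$\Delta_L(t_1,\ldots,t_m)\in\Z[t_1^{\pm1},\ldots,t_m^{\pm1}]$$
of an ordered oriented link $L\subset S^3$ with group $G$ is the order of the module $G'/G''$. In this paper we ask how much of the module, and of the Milnor numbers of $L$, can be recovered from $\Delta_L$.

The opposite direction is well understood. The lowest possible coefficient of the Alexander--Conway polynomial is a sum of products of linking numbers over spanning trees (Hartley~\cite{Ha}, Hoste~\cite{Ho}). If the linking numbers vanish, its place is taken by a determinant in the triple linking numbers $\mu_{ijk}$ (Traldi~\cite{Tr2}, Levine~\cite{Le}). For three components this is Cochran's formula $\mu_{123}^2$~\cite{Co}. Masbaum and Vaintrob~\cite{MV} showed that for any $m$ it is the square of a sum over spanning trees of a $3$-graph, and gave similar formulas for longer Milnor numbers. The determinantal formulas reflect the fact that Milnor numbers are the Taylor coefficients at $t=1$ of a presentation of the Alexander module~\cite{Ma,Tr1}.

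Taking a determinant usually loses information. The knots $6_1$ and $9_{46}$ have the same polynomial and different modules. For links, $\Delta_L$ gives bounds on the ranks of twisted homology groups~\cite{DPS}. Our main result (Theorem~\ref{main}) shows that near $t=1$, where the Milnor numbers live, it gives much more.

\medskip
\noindent\emph{If $L$ has at least five components and generic linking numbers, then $\Delta_L$ determines the Alexander module of $L$ localized at $t=1$, up to reversing the orientation of $L$ and inverting finitely many primes.}
\medskip

In particular, $\Delta_L$ determines the pro-$p$ completion of the group $G/G''$ for almost all $p$. It also determines, up to reversal, the rational form of the total triple linking invariant of Davis, Nagel, Orson and Powell~\cite{DNOP}. (See~\cite{DP,FGKSW} for other recent ways of going past the first non-vanishing Milnor invariant.) The hypothesis concerns only the linking numbers of $L$, and the link with which $L$ is compared is arbitrary.

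Spanning trees and squares both enter the proof. The lowest term of $\Delta_L$ at $t=1$ is a spanning tree polynomial $f$. For $m\ge6$ the hypersurface $f=0$ has double points $ac-b^2=0$ along a subvariety of codimension three. The higher terms of $\Delta_L$ deform this equation to $ac-b^2+h^2=0$. We show that the only freedom in recovering the module is the choice of the square root $h$, and that the two choices belong to $L$ and its reverse. To lowest order $h$ is a triple linking number. This leads to a formula (Theorem~\ref{square}) which holds for every link and contains the square formula above.

Some ingredients have close relatives in the literature. The model for the theorem is Frobenius's result that a generic matrix is determined by its determinant up to equivalence and transposition. For determinantal representations of hypersurfaces see~\cite{Be,KV}, and for the use of depth to control rank one modules under deformation see~\cite{Li}. The matrices of links are far from generic, so these results do not apply directly. The problem of lowering the rank of a symmetric matrix by changing its diagonal, which we meet in Section~\ref{sec:sing}, comes from factor analysis (see~\cite{DSS}). For integral framings, Theorem~\ref{square} corresponds to the formulas of Lescop~\cite{Les} and Turaev~\cite{Tu} for the leading term of the torsion of a $3$-manifold.

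The main theorem has two limitations. It is local at $t=1$, as it must be, since one can tie local knots into $L$. It also says nothing about special linking numbers, for instance about algebraically split links.

\medskip
We proceed as follows. Section~\ref{sec:stat} contains the definitions and statements. In Section~\ref{sec:matrix} we recall the presentation of the Alexander module and find its lowest term. Section~\ref{sec:sing} describes the singularities of $f$. In Section~\ref{sec:rigid} we prove a Rigidity Lemma for deformations of the presentation, and in Section~\ref{sec:proof} we deduce the main theorem. The square formula is proved in Section~\ref{sec:square}.

\section{The spanning tree form and statement of results}\label{sec:stat}

Let $\ell=(\ell_{ij})$ be a symmetric $m\times m$ matrix with zero diagonal, and put $\lambda_i=\sum_j\ell_{ij}x_j$. The \emph{spanning tree form} of $\ell$ is
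$$f=f_\ell=\sum_T\ \prod_{ij\in T}\ell_{ij}\ \prod_{i=1}^m x_i^{\deg_T(i)-1},$$
where $T$ runs over the trees with vertex set $\{1,\ldots,m\}$. It is homogeneous of degree $m-2$. Let $\Lambda(x)$ be the symmetric matrix with entries $-\ell_{ij}x_ix_j$ off the diagonal and $x_i\lambda_i$ on the diagonal. Write $\Lambda^{(i)}$ for the result of deleting its $i$th row and column. The Matrix-Tree Theorem gives
\begin{equation}\label{mtt}
\det\Lambda^{(i)}=x_1\cdots x_m\,f .
\end{equation}
Let $f_i$ be the spanning tree form of $\ell$ with the index $i$ omitted. Setting $x_i=0$ selects the trees in which $i$ is a leaf, so
\begin{equation}\label{leaf}
f|_{x_i=0}=\lambda_i\,f_i\qquad(m\ge3).
\end{equation}
We write $\Sing f$ for the set of common zeros of $f$ and its partial derivatives. Codimensions are taken in affine $m$-space.

\begin{definition}\label{gen}
Let $m\ge5$. An integer matrix $\ell$ is \emph{generic} if the following hold.
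\begin{itemize}
\item[(G1)] All $\ell_{ij}$ with $i\ne j$ are non-zero, and all $f_i$ are irreducible over $\Q$.
\item[(G2)] Over $\Q$, the set $\Sing f$ has at most one irreducible component of codimension $\le3$. If there is one, then at its general point all $x_i$ are non-zero, $\Lambda^{(m)}$ has corank two, and the map $x\mapsto\Lambda^{(m)}(x)$ is transverse to the symmetric matrices of corank two.
\end{itemize}
A prime $p$ is \emph{bad} if $\Sing(f\bmod p)$ has codimension $\le2$.
\end{definition}

The component in (G2) has codimension exactly three. Hence a generic matrix has only finitely many bad primes.

\begin{proposition}\label{dense}
If $m=5$ or $m\ge7$, the non-generic matrices lie in an algebraic hypersurface. If $m=6$, they form a thin set. In all cases they have density zero.
\end{proposition}

Let $L$ be a link with exterior $X$ and group $G$, and let $\widetilde X$ be the universal abelian cover of $X$. The two usual Alexander modules are
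$$A(L)=H_1(\widetilde X,\tilde *)\qquad\text{and}\qquad B(L)=H_1(\widetilde X)=G'/G''.$$
Suppose that the linking numbers of $L$ are generic. Let $\kk$ be $\Z$ with the bad primes inverted. The subscript ``loc'' denotes extension of scalars to the ring of fractions $g/s$, where $g,s\in\kk[t_1^{\pm1},\ldots,t_m^{\pm1}]$ and $s(1,\ldots,1)=1$.

Let $V$ be the space of rational linear forms in $x_1,\ldots,x_m$. We collect the triple Milnor numbers of a string link $\s$ into the alternating form
$$\mu(\s)=\frac16\sum_{i,j,k}\mu_{ijk}(\s)\,x_i\wedge x_j\wedge x_k\in\textstyle\bigwedge^3V .$$

\begin{theorem}\label{main}
Let $L$ be a link with $m\ge5$ components and generic linking numbers. Let $L'$ be any $m$-component link such that
$$s'\Delta_{L'}=\pm s\,\Delta_L$$
for some integral Laurent polynomials $s,s'$ which take the value $1$ at $(1,\ldots,1)$. After replacing $L$, if necessary, by its reverse, its mirror image, or its reversed mirror image, the following hold.
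\begin{itemize}
\item[(i)] $L$ and $L'$ have the same linking numbers.
\item[(ii)] $A(L)_{\rm loc}\cong A(L')_{\rm loc}$ and $B(L)_{\rm loc}\cong B(L')_{\rm loc}$.
\item[(iii)] For every prime $p$ which is not bad, the groups of $L$ and $L'$ have isomorphic maximal metabelian pro-$p$ quotients.
\item[(iv)] If $\s$ and $\s'$ are string links with closures $L$ and $L'$, then
$$\mu(\s')-\mu(\s)\in\sum_i x_i\wedge\lambda_i\wedge V .$$
\end{itemize}
\end{theorem}

Reversal here means reversing all components. The four versions of $L$ have the same Alexander polynomial, so this ambiguity cannot be removed. The subspace in (iv) is the rational span of the indeterminacy of the triple linking numbers~\cite{DNOP}.

Our second result needs no genericity. A \emph{complex framing} of $L$ is a complex symmetric matrix $H$ with $H_{ij}=\ell_{ij}$ for $i\ne j$.

\begin{theorem}\label{square}
Let $L$ be the closure of a string link $\s$ with $m\ge2$ strands, and put $\mu=\mu(\s)$. Let $H$ be a complex framing whose kernel $K$ has dimension $r$ and contains a vector $\xi$ with non-zero coordinates. Choose a basis $\xi,v_1,\ldots,v_{m-1}$ of $\C^m$ of determinant $\pm1$ whose first $r$ vectors span $K$. Then
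\begin{multline*}
\Delta_L(e^{\e\xi_1},\ldots,e^{\e\xi_m})
=\pm\,\e^{m+r-3}\,\xi_1\cdots\xi_m\\
\times\det\bigl(\mu(\xi,v_a,v_b)\bigr)_{a,b<r}\,
\det\bigl(H(v_a,v_b)\bigr)_{a,b\ge r}+O(\e^{m+r-2}).
\end{multline*}
\end{theorem}

The first determinant is the square of a Pfaffian if $r$ is odd, and is zero if $r$ is even. For $r=1$ the theorem is the spanning tree formula. For an algebraically split link, $H=0$ and $\xi=(1,\ldots,1)$, it gives the determinant whose square root is the tree sum of~\cite{MV}.

Hillman~\cite{Hi1} found that the Torres conditions do not characterize the polynomials of two-component links. With many components they fail for almost all linking numbers.

\begin{corollary}\label{torres}
Let $m\ge10$. For all integer matrices $\ell$ outside a hypersurface, infinitely many polynomials satisfy the Torres conditions with linking numbers $\ell$ and are not the Alexander polynomial of any link.
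\end{corollary}

\section{The Alexander matrix and spanning trees}\label{sec:matrix}

The material of this section is standard (compare~\cite{Tr1,Le,Hi2}). Put $x_i=t_i-1$. For any subring $\kk\subset\Q$ let
$$S=\kk[x_1,\ldots,x_m],\qquad R=\kk[[x_1,\ldots,x_m]],\qquad I=(x_1,\ldots,x_m).$$
Let $e_1,\ldots,e_m$ be the standard basis of $R^m$, and define $\partial:R^m\to R$ by $\partial e_i=x_i$.

Let $\s$ be a string link with closure $L$ and exterior $W$. Choose meridians $y_i$ at the bottom and zero-framed longitudes $l_i$ so that the meridians at the top are $l_iy_il_i^{-1}$. Then
\begin{equation}\label{artin}
\prod_{i=1}^m l_iy_il_i^{-1}=\prod_{i=1}^m y_i .
\end{equation}
The inclusion of the bottom punctured disc into $W$ is a homology equivalence. By Stallings' theorem the nilpotent quotients of $\pi_1W$ are free nilpotent on the $y_i$. The Milnor number $\mu_{jki}(\s)$ is the coefficient of $Y_jY_k$ in the expansion of $l_i$ under $y_j\mapsto1+Y_j$.

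Since $I$ lies in the Jacobson radical of $R$, the same inclusion is a homology equivalence with twisted coefficients in $R$. Hence $H_1(W,*;R)=R^m$. Let $d:\pi_1W\to R^m$ be the crossed homomorphism with $dy_i=e_i$. The group of $L$ is obtained by imposing the relations $l_iy_il_i^{-1}=y_i$, of which the last is redundant by~\eqref{artin}. Therefore
\begin{equation}\label{pres}
A(L)\otimes R=\coker M,\qquad B(L)\otimes R=\ker\partial/\operatorname{im}M,
\end{equation}
where $M=M_\s$ is the $m\times(m-1)$ matrix with columns
\begin{equation}\label{col}
(t_i-1)\,dl_i-\Bigl(\prod_jt_j^{\ell_{ij}}-1\Bigr)e_i,\qquad i<m .
\end{equation}
It satisfies $\partial M=0$ and has no constant term. Its linear part $M_0$ has the columns $r_1,\ldots,r_{m-1}$, where
$$r_i=x_i\sum_j\ell_{ij}e_j-\lambda_ie_i .$$
Note that $r_1+\cdots+r_m=0$.

For any $m\times(m-1)$ matrix $M$ over $R$ with $\partial M=0$, the vector of signed maximal minors is a multiple of $(x_1,\ldots,x_m)$. We denote the factor by $\det M\in R$. If we delete the last row of $M_0$ and multiply row $j$ by $-x_j$, we obtain $\Lambda^{(m)}$. So by~\eqref{mtt} we can fix the sign in such a way that $\det M_0=f$.

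For $m\ge2$ the first elementary ideal of $A(L)$ is $\Delta_L I$. Working over $\kk=\Z$, we conclude:

\begin{lemma}\label{lead}
The series $\det M_\s$ is the product of $\Delta_L$ and a unit of $\Z[[x_1,\ldots,x_m]]$. In particular, $\Delta_L\equiv\pm f_\ell$ modulo $I^{m-1}$.
\end{lemma}

This already recovers the linking numbers.

\begin{lemma}\label{lk}
If $\ell$ is generic and $\ell'$ is an integer matrix with $f_{\ell'}=\pm f_\ell$, then $\ell'=\pm\ell$.
\end{lemma}

\begin{proof}
By~\eqref{leaf}, the linear form $\lambda_i'$ divides $\lambda_if_i\ne0$. The form $f_i$ is irreducible of degree $m-3\ge2$, so $\lambda_i'=c_i\lambda_i$ with $c_i\in\Q$. Both matrices are symmetric and $\ell_{ij}\ne0$, so all $c_i$ are equal to one number $c$. Finally, $c^{m-1}=\pm1$.
\end{proof}

\section{Singularities of the spanning tree form}\label{sec:sing}

In this section we prove Proposition~\ref{dense}. Until its last paragraph we work over $\C$, and ``general'' means outside a proper algebraic subset. Let $U\subset\C^m$ be the set where all coordinates are non-zero.

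\begin{lemma}\label{sing}
Let $m\ge3$ and let $\ell$ be general. On $U$ the map $x\mapsto\Lambda^{(m)}(x)$ is transverse to the symmetric matrices of each corank, and $U\cap\Sing f$ is the set where the corank is at least two. The rest of $\Sing f$ is empty or has codimension at least four.
\end{lemma}

\begin{proof}
For fixed $x\in U$, the map $\ell\mapsto\Lambda^{(m)}(x)$ is a linear isomorphism onto the space of symmetric matrices. Generic smoothness therefore gives transversality for general $\ell$. The determinant is singular exactly in corank $\ge2$, so~\eqref{mtt} gives the description of $U\cap\Sing f$.

We prove the last assertion by induction. For $m=3$ the form $f$ is linear and non-zero. Let $m\ge4$. By symmetry it suffices to consider singular points $(0,x')$ with $x'=(x_2,\ldots,x_m)\ne0$. Fix general $\ell_{ij}$ for $i,j\ge2$, and let the numbers $\ell_{1j}$ vary. By~\eqref{leaf}, either $x'\in\Sing f_1$ or $f_1(x')=\lambda_1(x')=0$. By induction $\Sing f_1$ has dimension at most $m-4$, so we treat the second case.

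The hypersurface $f_1=0$ has dimension $m-2$. Call a point of it \emph{ordinary} if it is non-singular and has non-zero coordinates. By~\eqref{leaf} no coordinate divides $f_1$, so the remaining points form a set of dimension at most $m-3$. At each of them, $\lambda_1(x')=0$ is one linear condition on the $\ell_{1j}$.

At an ordinary point, the matrix $\Lambda'$ built from the indices $2,\ldots,m$ has a two-dimensional kernel. Let it be spanned by $(1,\ldots,1)$ and $(z_2,\ldots,z_m)$, and put $d_j=\ell_{1j}x_j$. By~\eqref{mtt},
$$x_1\cdots x_m\,f=\det\bigl(\Lambda'+x_1\diag(d_2,\ldots,d_m)\bigr).$$
Comparing the coefficients of $x_1^2$, we see that $\partial f/\partial x_1$ at $(0,x')$ is a non-zero constant times
$$\Bigl(\sum d_j\Bigr)\Bigl(\sum d_jz_j^2\Bigr)-\Bigl(\sum d_jz_j\Bigr)^2 .$$
So the point is singular only if $\sum d_j=\sum d_jz_j=0$. These are two independent linear conditions on the $\ell_{1j}$.

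It follows that for general $\ell_{1j}$ the singular points of either kind form a set of dimension at most $m-4$.
\end{proof}

Let $Z\subset U$ be the set where $\Lambda^{(m)}$ has corank exactly two. Corank three occurs in codimension six. So the components of $\Sing f$ of codimension $\le3$ are the closures of the components of $Z$.

For $x\in U$ there is a unique complex framing $H$ with $Hx=0$. It has $H_{ii}=-\lambda_i/x_i$, and
$$\Lambda(x)=-\diag(x)\,H\,\diag(x).$$
Thus $x\in Z$ if and only if $H$ has corank three. Let $\Sigma_m^r$ be the variety of symmetric $m\times m$ matrices of corank $r$. It is irreducible, of codimension $\binom{r+1}2$. Let
$$\off:\Sigma_m^r\to\C^{\binom m2}$$
forget the diagonal. Then $Z$ is an open subset of the kernel bundle over the fibre $\off^{-1}(\ell)\subset\Sigma_m^3$.

\begin{lemma}\label{irr}
\begin{itemize}
\item[(i)] The map $\off$ is dominant if and only if $m\ge\binom{r+1}2$.
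\item[(ii)] For $r=3$ and $m\ge7$ its general fibre is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality is necessary for reasons of dimension. The normal space to $\Sigma_m^r$ at a matrix with kernel $K$ is $S^2K^*$. So $\off$ is a submersion there exactly when the squares $x_i^2|_K$ span $S^2K^*$. Under the stated inequality this holds for general $K$.

(ii) A dominant map of irreducible varieties has irreducible general fibre if and only if the smaller function field is algebraically closed in the larger. This property is birational and is preserved by composition. Hence we may fix general values of the last $m-7$ diagonal entries. Taking the Schur complement of the last $m-7$ rows and columns then reduces us to $m=7$.

A matrix $\left(\begin{smallmatrix}H'&v\\ v^T&d\end{smallmatrix}\right)$ with $d\ne0$ lies in $\Sigma_7^3$ if and only if $H'-vv^T/d$ lies in $\Sigma_6^3$. So the general fibre for $m=7$ is birational to the preimage in $\Sigma_6^3$ of a general line in $\C^{15}$ with direction $w=(v_iv_j)_{i<j}$, where $v$ is general. We must show that the field $E=\C(\C^{15}/\C w)$ is algebraically closed in $\C(\Sigma_6^3)$.

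By (i), the extension $\C(\Sigma_6^3)/\C(\C^{15})$ is finite. It is therefore ramified over finitely many irreducible hypersurfaces. For each of them, the directions along which it is a cylinder form a proper linear subspace. The vectors $(v_iv_j)_{i<j}$ form an irreducible set which spans $\C^{15}$, so our $w$ lies in none of these subspaces. On the other hand, affine space is simply connected. Hence a proper finite extension of $E$ is ramified over some hypersurface of $\C^{15}/\C w$. If such an extension lay in $\C(\Sigma_6^3)$, we would obtain a ramified cylinder with direction $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
A reducible form is singular in codimension at most two. So Lemma~\ref{sing}, applied to the forms $f_i$, gives (G1) for general $\ell$. By Lemma~\ref{irr}, the set $Z$ is empty for $m=5$ and irreducible for $m\ge7$, which gives (G2). For $m=6$ the map $\off$ is generically finite and defined over $\Q$. By Hilbert's irreducibility theorem its fibre over $\ell$ is irreducible over $\Q$ for $\ell$ outside a thin set, and then so is $Z$. Thin sets of integer points have density zero~\cite[Chapter~3]{Se}.
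\end{proof}

\section{A Rigidity Lemma}\label{sec:rigid}

In this section and the next, $\ell$ is generic and $\kk$ is $\Z$ with the bad primes inverted. If $\Sing f$ has a component of codimension three over $\Q$, we denote its prime ideal by $\p\subset S$. By (G2) and the choice of $\kk$,
\begin{equation}\label{key}
\text{if $\q\subset S$ is a prime of height $\le3$ and $f\in\q^2S_\q$, then $\q=\p$.}
\end{equation}
In particular, the hypersurface ring $\OO=S/(f)$ is regular in codimension one, hence normal. Being graded with $\OO_0=\kk$, it is a domain.

Let $\Omega\subset S^m$ be the kernel of $\partial$, and regard $M_0$ as a map $S^{m-1}\to\Omega$. At a prime of height $\le3$ some $x_i$ is a unit, and deleting the $i$th coordinate identifies $\Omega$ with a free module. There $M_0$ is a square matrix, and its determinant is $f$ times a unit.

Call a map $N:S^{m-1}\to\Omega$ \emph{trivial} if
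\begin{equation}\label{triv}
N=QM_0+M_0P
\end{equation}
for some endomorphisms $Q$ of $\Omega$ and $P$ of $S^{m-1}$.

\begin{lemma}\label{depth}
If $N$ is trivial after localization at every prime of height $\le3$, then $N$ is trivial. Moreover, $Q$ can then be taken to be an endomorphism of $S^m$ with $\partial Q=0$.
\end{lemma}

\begin{proof}
Let $B_0$ be the cokernel of the injective map $M_0:S^{m-1}\to\Omega$. At a prime of height $n$, the module $\Omega$ has depth at least $\min(2,n)$, being the kernel of a map of free modules. So $B_0$ has depth at least $\min(2,n-1)$. Hence the only associated prime of $B_0$ is $(f)$, and there $B_0$ has length one. Thus $B_0$ is a torsion-free $\OO$-module of rank one. Since $\OO$ is normal, $\Hom_S(B_0,B_0)=\OO$.

Define $T$ by the exact sequence
$$0\to\OO\to\Hom_S(\Omega,B_0)\to\Hom_S(S^{m-1},B_0)\to T\to0 .$$
Since $m>3$, we have $\Ext^1_S(\Omega,S)=\Ext^3_S(\kk,S)=0$. So every map $\Omega\to B_0$ lifts to an endomorphism of $\Omega$. It follows that $T$ is the module of all maps $N$ modulo the trivial ones. The same holds after localization.

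At a prime of height $\ge4$, the first three terms of the sequence have depths at least $3$, $2$ and $2$. (For the second term, note that it is the kernel of a map between direct sums of copies of $B_0$.) Applying the depth lemma twice, we find that $T$ has depth at least $1$ there. So all associated primes of $T$ have height $\le3$, which proves the first assertion.

Since $\Ext^1_S(I,S)=0$, the map $Q$ extends to $S^m$. The extension induces an endomorphism of $I=S^m/\Omega$, which is multiplication by some $g\in S$. Replace $Q$ by $Q-g$ and $P$ by $P+g$.
\end{proof}

A \emph{deformation} of $M_0$ is a matrix $M=M_0+M_1+M_2+\cdots$ over $R$ with $\partial M=0$, where $M_j$ is homogeneous of degree $j+1$. We call $M_j$ the term of \emph{order} $j$. Two deformations are \emph{equivalent} if $M'=QMP$, where $Q$ and $P$ are congruent to the identity modulo $I$ and $\partial Q=\partial$. Equivalent deformations have the same determinant up to a unit.

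To compare deformations we look at them near a prime $\q\ni f$ of height $\le3$. Fix bases of $S_\q^{m-1}$ and $\Omega_\q$ in which $M_0=1\oplus C_0$, where the entries of $C_0$ lie in $\q S_\q$. By~\eqref{key} and (G2) we can arrange that
$$C_0=(f)\quad\text{if }\q\ne\p,\qquad
C_0=\begin{pmatrix}a_0&b_0\\ b_0&c_0\end{pmatrix}\quad\text{if }\q=\p,$$
where $a_0,b_0,c_0$ is a regular system of parameters of $S_\p$. Given a deformation $M$, write $\sum\e^jM_j$ in these bases, as a matrix over $S_\q[[\e]]$. Let $C$ be the Schur complement of its upper left block. Then $C\equiv C_0$ modulo $\e$, and $\det C$ is a unit times $\e^{2-m}(\det M)(\e x)$.

Now suppose that $M$ and $M'$ agree in all orders $<j$, where $j\ge1$, and that their determinants differ by a unit. Then
\begin{equation}\label{schur}
C'=C+\e^jE,\qquad \det C'=(1+\e^jv)\det C
\end{equation}
for some matrix $E$ and some $v\in S_\q[[\e]]$. The constant term $E_0$ of $E$ is the lower right block of $M_j'-M_j$. For $\q=\p$ write
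$$E_0=\begin{pmatrix}\alpha&\beta+\theta\\ \beta-\theta&\gamma\end{pmatrix}.$$
The coefficient of $\e^j$ in~\eqref{schur} gives
\begin{equation}\label{var}
c_0\alpha-2b_0\beta+a_0\gamma\in(a_0c_0-b_0^2).
\end{equation}
In particular $\alpha,\beta,\gamma\in\p S_\p$. Let $\kappa$ be the residue field of $\p$, which has characteristic zero. We call the image of $\theta$ in $\kappa$ the \emph{obstruction} $o_j(M,M')$. If $\p$ does not exist, the obstruction is zero by definition.

\begin{proposition}[{\bf Rigidity Lemma}]\label{rigid}
Let $M$ and $M'$ be deformations which agree in orders $<j$ and whose determinants differ by a unit. If $o_j(M,M')=0$, then there are matrices $Q$ and $P$, homogeneous of degree $j$ and with $\partial Q=0$, such that $(1-Q)M'(1-P)$ agrees with $M$ in orders $\le j$.
\end{proposition}

\begin{proof}
It suffices to show that $N=M_j'-M_j$ is trivial at each prime $\q$ of height $\le3$. Indeed, we can then apply Lemma~\ref{depth} and take homogeneous components in~\eqref{triv}. If $f\notin\q$, then $M_0$ is invertible and there is nothing to prove. Otherwise the identity block of $M_0$ absorbs three of the four blocks of $N$. It remains to write $E_0=XC_0+C_0X'$.

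If $\q\ne\p$, then~\eqref{schur} says that $E_0\in(f)$, as required.

Let $\q=\p$, so that $\theta\in(a_0,b_0,c_0)$ by hypothesis. For the matrix units $X=e_{11},e_{12},e_{21}$, the skew matrix $XC_0-C_0X^T$ has upper right entry $b_0$, $c_0$, $-a_0$ respectively. This accounts for the skew part of $E_0$. After subtracting a multiple of $C_0$ from the symmetric part, we may assume that the left side of~\eqref{var} is zero. Since $a_0,b_0,c_0$ is a regular sequence, $(\alpha,\beta,\gamma)$ is then a combination of
$$(a_0,0,-c_0),\qquad(2b_0,c_0,0),\qquad(0,a_0,2b_0).$$
These are the matrices $XC_0+C_0X^T$ for $X=\frac12(e_{11}-e_{22})$, $e_{12}$, $e_{21}$.
\end{proof}

\section{Recovering the module from the polynomial}\label{sec:proof}

\subsection{The two square roots.}
Suppose that $\p$ exists, and put $\A=S_\p[[\e]]$. For a deformation $M$, write its Schur complement at $\p$ as
$$C=\begin{pmatrix}a&b+h\\ b-h&c\end{pmatrix},\qquad\det C=ac-b^2+h^2 .$$
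The ring $\A/(a,b,c)$ is a discrete valuation ring with uniformizer $\e$ and residue field $\kappa$. Let $n(M)\in\{1,2,\ldots,\infty\}$ be the valuation of $h$ in this ring. If it is finite, let $\eta(M)\in\kappa$ be the residue of $h/\e^{n(M)}$.

\begin{lemma}\label{branch}
Let $M$ and $M'$ agree in orders $<j$ and have determinants differing by a unit. If $o_j(M,M')\ne0$, then $n(M)=j$ and $o_j(M,M')=-2\eta(M)$.
\end{lemma}

\begin{proof}
Put $o=o_j(M,M')$ and compute in $\A/(a,b,c)$. Equation~\eqref{schur} becomes
$$h^2+\e^jh\,(E_{12}-E_{21})+\e^{2j}\det E=(1+\e^jv)\,h^2,$$
that is,
$$h\,(E_{12}-E_{21}-vh)=-\e^j\det E .$$
The second factor on the left has residue $2o$. By~\eqref{var}, $\det E$ has residue $o^2$. Hence $h=-\frac12\,o\,\e^j+O(\e^{j+1})$.
\end{proof}

\begin{proposition}\label{two}
Let $M$ be a deformation. The deformations whose determinant is a unit times $\det M$ form at most two equivalence classes. If there are two, then $\p$ exists and $n(M)<\infty$.
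\end{proposition}

\begin{proof}
Given such a deformation $M'$, apply the Rigidity Lemma for $j=1,2,\ldots$, changing $M'$ and keeping $M$ fixed. If all obstructions vanish, the products of the transformations converge $I$-adically, and $M'$ is equivalent to $M$. Otherwise, by Lemma~\ref{branch}, the process stops at $j=n(M)$ with obstruction $-2\eta(M)$.

Suppose that $M'$ and $M''$ are both inequivalent to $M$. Carry out the process for each, and put $n=n(M)$. Now $M$, $M'$ and $M''$ agree in orders $<n$. Since $o_n(M',M)\ne0$, Lemma~\ref{branch} gives $n(M')=n$. Also
$$o_n(M',M'')=o_n(M,M'')-o_n(M,M')=0 .$$
Run the process on the pair $M',M''$, starting at order $n$ and keeping $M'$ fixed. It could stop only at order $n(M')=n$, and it does not stop there. So $M''$ is equivalent to $M'$.
\end{proof}

\subsection{The second root belongs to the reversed link.}
Let $\bar L$ be the reverse of $L$. It has the same linking numbers and the same Alexander polynomial as $L$. Its module $B(\bar L)$ is $B(L)$ with each $t_i$ replaced by $t_i^{-1}$.

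\begin{proposition}\label{rev}
Let $M=M_\s$, where $\s$ has closure $L$. If $\p$ exists and $n(M)<\infty$, then $B(L)\otimes R$ and $B(\bar L)\otimes R$ are not isomorphic.
\end{proposition}

\begin{proof}
Let $R'=R[(x_1\cdots x_m)^{-1}]$. By~\eqref{pres}, the module $B(L)\otimes R'$ is presented by the square matrix obtained from $M$ by deleting the last row. With coefficients in $R'$ the boundary of $X$ is acyclic and $H_0(X)=0$. Also $H_2(X)=0$, because $\Delta_L\ne0$. Poincar\'e duality and universal coefficients give
$$B(\bar L)\otimes R'\cong H^2(X;R')\cong\Ext^1_{R'}(B(L)\otimes R',R').$$
So this module is presented by the transposed matrix.

Suppose that the two modules are isomorphic. Extend scalars along $R'\to\A[\e^{-1}]$, $x_i\mapsto\e x_i$. We find that $\coker C$ and $\coker C^T$ become isomorphic when $\e$ is inverted.

Both are maximal Cohen--Macaulay modules of rank one over the local ring $\A/(\det C)$. The quotient of this ring by $\e$ is the normal domain $\OO_\p$. Hence the ring is normal and $\e$ is a prime element in it. Inverting a prime element does not change the divisor class group (Nagata's theorem). Therefore $\coker C\cong\coker C^T$ over $\A$. These presentations are minimal, so $FC=C^TF'$ for some $F,F'\in GL_2(\A)$.

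Since $n(M)<\infty$, the four entries of $C$ form a system of parameters of $\A$. In particular they are minimal generators of the ideal which they generate. Comparing their coefficients modulo the maximal ideal, we obtain $\bar FY=Y^T\bar F'$ for every $2\times2$ matrix $Y$ over $\kappa$. Taking $Y=1$ gives $\bar F=\bar F'$. Then transposition is an automorphism of the matrix algebra, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)--(iii).}
By Lemmas~\ref{lead} and~\ref{lk}, the linking matrix of $L'$ is $\pm\ell$. Reflection changes the sign of $\ell$, which affects neither genericity nor the bad primes. So we may assume~(i).

Choose string links $\s$, $\bar\s$, $\s'$ with closures $L$, $\bar L$, $L'$. Their matrices are deformations of the same $M_0$, and by Lemma~\ref{lead} their determinants differ by units. If there is only one class in Proposition~\ref{two}, all three are equivalent. If there are two, then $M_\s$ and $M_{\bar\s}$ are inequivalent by Proposition~\ref{rev}. In that case the two classes are distinguished by the module $B\otimes R$, and $M_{\s'}$ lies in one of them. So after reversing $L$ if necessary we have, for every choice of $\s$ and $\s'$,
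\begin{equation}\label{equiv}
M_{\s'}=QM_\s P,\qquad\partial Q=\partial,\qquad Q\equiv1,\ P\equiv1\pmod I .
\end{equation}
By~\eqref{pres}, $Q$ induces isomorphisms $A(L)\otimes R\cong A(L')\otimes R$ and $B(L)\otimes R\cong B(L')\otimes R$. The first one commutes with $\partial$.

The localized ring of Section~\ref{sec:stat} is Noetherian, $I$ lies in its Jacobson radical, and $R$ is its $I$-adic completion. Since $\Hom$ commutes with completion, each of our isomorphisms is congruent modulo $I$ to a homomorphism of localized modules. This homomorphism is onto by Nakayama's lemma. After completion it is a surjection between isomorphic Noetherian modules, hence bijective. Faithful flatness gives~(ii).

If $p$ is not bad, we can extend scalars to the completed group ring $\Z_p[[x_1,\ldots,x_m]]$ of $\Z_p^m$. Let $A_p$ be the module obtained in this way from $A(L)$. By the pro-$p$ Crowell exact sequence~\cite[Chapter~9]{Mo}, the maximal metabelian pro-$p$ quotient of $G$ is the subgroup
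$$\{(w,t)\in A_p\rtimes\Z_p^m\ :\ \partial w=t-1\}.$$
It depends only on the pair $(A_p,\partial)$, which proves~(iii).\qed

\subsection{Proof of Theorem~\ref{main}(iv).}
We work over $\Q$. Identify $\bigwedge^2V$ with the vectors of linear forms in $\ker\partial$ by
$$x_j\wedge x_k=x_je_k-x_ke_j .$$
Then $r_i=x_i\wedge\lambda_i$. Modulo the third term of the lower central series, the longitudes of $\s'$ and $\s$ differ by products $\prod_{j<k}[y_j,y_k]^{\nu_{jki}}$, where $\nu_{jki}=\mu_{jki}(\s')-\mu_{jki}(\s)$. Relation~\eqref{artin} for the two string links shows that $\nu_{jki}$ is totally antisymmetric. Put $\nu_i=\sum_{j<k}\nu_{jki}\,x_j\wedge x_k$. Then
$$\sum_i x_i\wedge\nu_i=3\bigl(\mu(\s')-\mu(\s)\bigr).$$

By~\eqref{col}, the $i$th columns of $M_{\s'}$ and $M_\s$ differ in order one by $x_i\nu_i$. Let $q_j\in\bigwedge^2V$ be the linear part of $Qe_j$. The terms of order one in~\eqref{equiv} give
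\begin{equation}\label{one}
x_i\nu_i=x_i\sum_j\ell_{ij}q_j-\lambda_iq_i+\sum_j\psi_{ij}r_j
\end{equation}
for some $\psi_{ij}\in V$. This holds for $i<m$, and by summation also for $i=m$.

Reduce~\eqref{one} modulo the prime $(x_i,\lambda_i)$, which has height two. By~\eqref{key}, the matrix $M_0$ has corank at most one there. So the relations among $r_1,\ldots,r_m$ are spanned by $r_i=0$ and $\sum r_j=0$. Hence the forms $\psi_{ij}$ with $j\ne i$ are congruent to each other, and
$$\sum_j\psi_{ij}r_j=\phi_ir_i+x_i\rho_i+\lambda_i\rho_i'$$
with $\phi_i\in V$ and with $\rho_i,\rho_i'$ in the rational span of the $r_j$. Using the identity $\phi_ir_i=x_i(\phi_i\wedge\lambda_i)+\lambda_i(x_i\wedge\phi_i)$, we rewrite~\eqref{one} as
$$x_i\Bigl(\nu_i-\sum_j\ell_{ij}q_j-\phi_i\wedge\lambda_i-\rho_i\Bigr)
=\lambda_i\bigl(x_i\wedge\phi_i+\rho_i'-q_i\bigr).$$
The two brackets must be $\lambda_iw$ and $x_iw$ for a constant vector $w$. Since $\partial w=0$, we have $w=0$. Therefore
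$$\sum_ix_i\wedge\nu_i=\sum_j\lambda_j\wedge(x_j\wedge\phi_j+\rho_j')
+\sum_ix_i\wedge(\phi_i\wedge\lambda_i+\rho_i),$$
and every term on the right lies in $\sum_ix_i\wedge\lambda_i\wedge V$.\qed

\section{Complex framings and the Pfaffian square}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{square}]
Write $y_j=\exp X_j$ in the completed free Lie algebra on $X_1,\ldots,X_m$. Then
$$\log l_i=\sum_j\ell_{ij}X_j+\frac12\sum_{j,k}\mu_{jki}[X_j,X_k]+\cdots .$$
Put $\mu_i(u,v)=\frac12\sum_{j,k}\mu_{jki}(u_jv_k-u_kv_j)$. We first claim that
\begin{equation}\label{alt}
\sum_iw_i\,\mu_i(u,v)=\mu(w,u,v)\qquad\text{for }u,v,w\in K .
\end{equation}
Map $X_i$ to $x_i|_K$ in the free Lie algebra on $K^*$. The linear term of $\log l_i$ becomes $-H_{ii}X_i$, which commutes with $X_i$. So the degree three part of~\eqref{artin} says that the tensor on the left of~\eqref{alt} is killed by the bracket on $K^*\otimes\bigwedge^2K^*$. The kernel of this bracket is $\bigwedge^3K^*$. Thus the tensor equals its antisymmetrization, which is~\eqref{alt}.

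Now put $t_i=e^{\e\xi_i}$ and $g(s)=(e^s-1)/s$. For $v\in\C^m$ consider the representation
$$X_j\mapsto\begin{pmatrix}\e\xi_j&v_j\\0&0\end{pmatrix}.$$
On the group, its upper right entry is the crossed homomorphism with $y_j\mapsto g(\e\xi_j)v_j$. The value of this crossed homomorphism on the vector~\eqref{col}, for any $i\le m$, is
$$\e\xi_i\,g(\e\xi_i)\,g(\e\lambda_i(\xi))\,(\Gamma v)_i,$$
where $\Gamma$ is an $m\times m$ matrix over $\C[[\e]]$ with
$$(\Gamma v)_i=(Hv)_i+\e\,\mu_i(\xi,v)+O(\e^2).$$
Here we used $H_{ii}=-\lambda_i(\xi)/\xi_i$. Write $\doteq$ for equality up to a factor $\pm1+O(\e)$. Lemma~\ref{lead} gives
$$\e\xi_m\,\Delta_L\doteq\e^{m-1}\xi_1\cdots\xi_{m-1}\det\Gamma^{(m)} .$$

We have $\Gamma\xi=0$, since the representation is abelian for $v=\xi$. By~\eqref{artin}, the $m$ vectors~\eqref{col} satisfy a linear relation with coefficients $t_1\cdots t_{i-1}$. So $\zeta^T\Gamma=0$ for some $\zeta=\xi+O(\e)$. The adjugate of $\Gamma$ is therefore a scalar multiple of $\xi\zeta^T$, and
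$$\det\Gamma^{(m)}\doteq\xi_m^2\det(v_a^T\Gamma v_b)_{1\le a,b<m}.$$
In the last matrix, the block with $a,b<r$ is $\e\,\mu(v_a,\xi,v_b)+O(\e^2)$, by~\eqref{alt}. The block with $a,b\ge r$ is $H(v_a,v_b)+O(\e)$, and the two other blocks are $O(\e)$. The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torres}]
By Proposition~\ref{dense} and Lemma~\ref{irr}(i), every $\ell$ outside a hypersurface is generic and has a complex framing of corank four whose kernel contains a vector $\xi$ with non-zero coordinates. Let $L$ be a link with linking numbers $\ell$. Normalize $\Delta_L$, allowing half-integral exponents, so that $\Delta_L(t^{-1})=(-1)^m\Delta_L(t)$. Let $t^a$ be one of its monomials. For an integer $n\ne0$ put
$$P_n=\Delta_L+n\,(t^a+t^{-a})\prod_{i=1}^m(t_i-t_i^{-1}).$$
This polynomial has the same symmetry as $\Delta_L$ and the same restrictions to $t_i=1$. So it satisfies the Torres conditions.

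Suppose that $P_n$ is the Alexander polynomial of a link. By Lemmas~\ref{lead} and~\ref{lk}, that link has linking matrix $\pm\ell$. By Theorem~\ref{square} with $r=4$, both $P_n$ and $\Delta_L$ vanish to order at least $m+1$ along the curve $t_i=e^{\e\xi_i}$. But their difference vanishes to order exactly $m$.
\end{proof}

\end{document}
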